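# Compact strictly pseudoconvex CR manifolds of codimension two with non-compact automorphism group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all compact strictly pseudoconvex CR manifolds of codimension two whose automorphism group is non-compact. They are certain bundles of CR spheres, Hopf manifolds, and infranilmanifolds with an Anosov automorphism. This is the Schoen–Webster theorem in codimension two. It holds for smooth abstract CR manifolds of any dimension, with no uniformity assumption on the Levi form. The main tool is a family of canonical Cartan connections, one for each gap in the spectrum of the Levi form, which exist even where the osculating quadric varies from point to point.

## 1. Introduction

Let $(M,\mathcal D,J)$ be a smooth integrable CR manifold of CR dimension $n$ and codimension $k$. A covector $\theta$ annihilating $\mathcal D_x$ determines the Hermitian form $h_\theta(X)=\theta([X,JX])$ on $\mathcal D_x$. We call $M$ *strictly pseudoconvex* if, at every point, the map $\theta\mapsto h_\theta$ is injective and some $h_\theta$ is positive definite.

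For $k=1$, the local geometry is described by the Chern–Moser connection [7]. The basic global result is that a compact $M$ with non-compact automorphism group is the standard sphere. It was proved by Schoen [19], after work of Webster [22], Lee [14] and others. Frances [11] later derived it from the Cartan connection and extended it to all parabolic geometries of rank one.

For $k=n=2$, the strictly pseudoconvex manifolds are the *hyperbolic* ones. Ezhov, Isaev and Schmalz [9] reduced them to absolute parallelisms, and Schmalz and Slovák [17] gave them a Cartan connection. Schmalz and Spiro [18] constructed such a connection explicitly, as a tool for studying automorphisms.

To our knowledge, no counterpart of Schoen's theorem was known for $k=2$, even in the hyperbolic case. There are two difficulties. First, the model $S^3\times S^3$ has rank two, and in higher rank statements of this kind are often false or open [1], [6], [15]. Second, for $n\ge3$ the osculating quadric generally changes from point to point, so that $M$ has no homogeneous model and no invariant splitting.

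To state our result, let $\mathbb H^p=\mathbb C^p\times\mathbb R$ be the Heisenberg group, with origin $o$ and dilations $\delta_s$, and write $S^{2p+1}=\mathbb H^p\cup\{\infty\}$. The stabilizer of $\infty$ in $PU_{p+1,1}$ is the group of *similarities* of $\mathbb H^p$. It contains
$$CU_p=\{\delta_s\}\times U_p\qquad\text{and}\qquad \mathrm{Iso}_p=\mathbb H^p\rtimes U_p .$$

Let $N$ be a strictly pseudoconvex CR manifold of codimension one. A *sphere bundle* over $N$ is a bundle with fibre $S^{2p+1}$ and structure group $PU_{p+1,1}$, together with a connection whose curvature is $J$-invariant on $\mathcal D_N$. Its CR structure is the sum of the CR structure of the fibres and the horizontal lift of $\mathcal D_N$. Its *holonomy* is the group of parallel transports along loops tangent to $\mathcal D_N$.

**Theorem 1.1.** *Let $M$ be a compact connected strictly pseudoconvex CR manifold of codimension two and CR dimension $n$. Then $\operatorname{Aut}(M)$ is non-compact if and only if $M$ is one of the following, where $p,q\geq1$ and $p+q=n$:*

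*a) a sphere bundle with fibre $S^{2p+1}$ over a compact $N^{2q+1}$, with holonomy conjugate to a subgroup of $CU_p$ or of $\mathrm{Iso}_p$;*

*b) a Hopf manifold $\Gamma\backslash(\mathbb H^p\times\mathbb H^q\setminus\{o\})$, where $\Gamma\subset CU_p\times CU_q$ acts freely and has a subgroup of finite index generated by an element that contracts both factors;*

*c) an infranilmanifold $\Gamma\backslash(\mathbb H^p\times\mathbb H^q)$, where $\Gamma\subset \mathrm{Iso}_p\times\mathrm{Iso}_q$ is a cocompact lattice that acts freely and is normalized by a pair of similarities which is not an isometry.*

*Case c) occurs exactly when $p=q$.*

We give $\operatorname{Aut}(M)$ the $C^\infty$ topology. The listed manifolds have non-equicontinuous groups, so the theorem holds for the compact-open topology as well. If $\pi_1(M)$ is finite, only a) can occur. We also obtain a statement of Wong–Rosay type.

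**Corollary 1.2.** *If a sequence of automorphisms of such an $M$ converges uniformly to a constant on a non-empty open set, then $M=S^{2p+1}\times S^{2q+1}$.*

The proofs rest on the following local result, which does not require compactness.

**Theorem 1.3.** *An oriented strictly pseudoconvex CR manifold of codimension two is the union of canonically defined open sets $V_1,\dots,V_{n-1}$, and each $V_p$ carries a canonical Cartan connection modelled on $S^{2p+1}\times S^{2(n-p)+1}$.*

In particular, as for hyperbolic manifolds in [18], every stability algebra embeds in that of a product of spheres. The model is in general not the osculating quadric. The difference appears as a torsion of degree zero, so Tanaka's theorem [21] does not apply. We show that its proof can nevertheless be carried out.

We use these connections through the method of Frances [11], who compares a sequence of automorphisms with a sequence in the structure group by developing paths. Lemma 4.2 adapts his analysis in rank one. The new problem is that orbits can leave every compact subset of $V_p$, when Levi eigenvalues pass from one end of the spectrum to the other. This is dealt with in Step 3 of §5 and in Lemmas 6.5 and 7.3. The last part of §7 is close in spirit to the rigidity theorems for Anosov maps in [3] and [12], which we do not use.

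The paper is organized as follows. In §2 we discuss the Levi form and the examples, and in §3 we prove Theorem 1.3. In §4 we divide sequences of automorphisms into types. The three possible situations are treated in §§5–7, and §8 concludes the proof. We freely use the classical fact that a CR diffeomorphism between domains of $S^{2p+1}$ is the restriction of an element of $PU_{p+1,1}$.

## 2. First definitions and examples

### 2.1. The Levi rays

Until §8, $M$ is as in Theorem 1.1 and is oriented, and $\mathcal A$ is its group of orientation-preserving automorphisms. The plane bundle $W=TM/\mathcal D$ is then oriented.

The forms $h_\theta$ at a point have a common orthogonal complex basis $e_1,\dots,e_n$. The classes of $[e_j,Je_j]$ span rays in an open half-plane of $W_x$, which we order counterclockwise:
$$\ell_1\le\dots\le\ell_n,\qquad \ell_1\ne\ell_n .$$
They depend continuously on $x$. Let $m_1(x)$ and $m_2(x)$ be the multiplicities of $\ell_1$ and $\ell_n$. These are upper semicontinuous, hence locally constant on a dense open set. We call $x$ *split* if $m_1+m_2=n$. With $q=n-p$, put
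$$V_p=\{\ell_p\neq\ell_{p+1}\},\qquad \Sigma_p=\{m_1=p,\ m_2=q\}.$$
The open sets $V_p$ cover $M$, and $\Sigma_p$ is a compact subset of $V_p$. Reversing the orientation exchanges the indices $1$ and $2$, so each statement below has a mirror image.

Fix a metric on $W$. For $f\in\mathcal A$, let $a_1(f,x)^2$ and $a_2(f,x)^2$ be the factors by which $f$ stretches $\ell_1(x)$ and $\ell_n(x)$.

**Lemma 2.1.** *Let $f_k\in\mathcal A$, $x_k\to x$, $f_k(x_k)\to y$, and $r_k=(a_2/a_1)(f_k,x_k)$.*

1. *If $r_k$ and $1/r_k$ are bounded, then $x$ and $y$ lie in the same sets $V_p$.*
2. *Suppose $x_k=x$. If $r_k$ is bounded away from $0$, then $m_1(y)=m_1(x)$. If $r_k\to\infty$, then $y$ is also split.*

*Proof.* In the basis of unit vectors on $\ell_1$ and $\ell_n$, each $\ell_j$ has a slope in $[0,\infty]$. This slope is continuous on $M$, and $f_k$ multiplies it by $r_k^2$. ∎

On $V_p$, let $F_1$ be the span of $e_1,\dots,e_p$ and $F_2$ the span of the remaining $e_j$. These are smooth complex subbundles, and $[F_1,F_2]\subset\mathcal D$.

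**Lemma 2.2.** *On $V_p$ there is a unique splitting $W=L_1\oplus L_2$ such that $L_i$ contains a ray in the convex hull of the Levi rays of $F_i$ and, for $j\ne i$, the $L_j$-component of the Levi form of $F_i$ is trace-free with respect to its $L_i$-component. This splitting is smooth.*

*Proof.* View the rays as real points of $\mathbb P(W_x\otimes\mathbb C)$. Let $\Delta_1,\Delta_2$ be the disjoint closed discs whose diameters are the two convex hulls. For $\zeta\notin\Delta_i$, let $B_i(\zeta)$ be the centroid of the rays of $F_i$ in an affine coordinate which puts $\zeta$ at infinity. Then $B_i$ is holomorphic and takes values in $\Delta_i$.

The conditions read $L_1=B_1(L_2)$ and $L_2=B_2(L_1)$. The map $B_1B_2$ sends the disc complementary to $\Delta_2$ into a compact subset of itself. It therefore has a unique fixed point, which is real and attracting. The $B_i$ are given by traces and depend smoothly on $x$, so the implicit function theorem gives smoothness. ∎

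For $\{i,j\}=\{1,2\}$ we define two tensors on $V_p$. The first, $\tau_i$, is the $L_i$-component of the Levi bracket of $F_j$. The second is
$$\sigma_i(Y)X=\big([Y,JX]-J[Y,X]\big)_{F_i},\qquad X\in F_i,\ Y\in F_j,$$
and is antilinear in $X$. Note that $\tau_2(x)=0$ if and only if $m_1(x)=p$, and $\tau_1(x)=0$ if and only if $m_2(x)=q$.

### 2.2. The three families

**Proposition 2.3.** *The manifolds a), b), c) are strictly pseudoconvex, and their automorphism groups are not equicontinuous. Case c) occurs if and only if $p=q$.*

*Proof.* In a), the condition on the curvature is the integrability condition. A conormal form which is positive on the fibres becomes positive definite after adding a large multiple of a contact form of $N$. By parallel transport and Chow's theorem, the centralizer of the holonomy acts on $M$ by automorphisms. It contains the dilations or the central translations of $\mathbb H^p$.

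In b), the maps $(\delta_s,1)$ descend to $M$.

In c), the normalizing pair descends to $M$. The group $\Gamma\cap(\mathbb H^p\times\mathbb H^q)$ is a lattice [2]. So the pair acts on the centre as a hyperbolic element of $SL_2(\mathbb Z)$, and it is Anosov. Its two eigen-covectors on the centre are Galois conjugate. Composed with the Lie bracket, they give 2-forms of ranks $2p$ and $2q$. Hence $p=q$.

For existence, let $\mathcal O$ be the ring of integers of a real quadratic field, and use the group law $(z,t)(z',t')=(z+z',t+t'+2\operatorname{Im}\langle z,z'\rangle)$. The points with real coordinates in $\mathcal O$ form, under the two real embeddings, a lattice in $\mathbb H^p\times\mathbb H^p$. It is normalized by $(\delta_\varepsilon,\delta_{1/\varepsilon})$ for any totally positive unit $\varepsilon$. ∎

A simple instance of a) is $\{|w|^2+e^{\varphi(y)}|z|^2=1\}\subset\mathbb C\times\mathbb C^p\times N$. For $q\ge2$ and generic $\varphi$, it contains both split and non-split points. So the non-uniform case cannot be avoided.

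## 3. A canonical Cartan connection on $V_p$

Put $G_1=PU_{p+1,1}$ and $G_2=PU_{q+1,1}$. Let $S_i=\mathbb H_i\cup\{\infty\}$ be the corresponding spheres, $P_i$ the stabilizer of $o$, and $P_i^+$ its unipotent radical. The same letters without index denote the products. The Lie algebras are graded,
$$\mathfrak g_i=\mathfrak g_i^{-2}+\dots+\mathfrak g_i^2,$$
with $\mathfrak n_i=\mathfrak g_i^{-2}+\mathfrak g_i^{-1}=\operatorname{Lie}(\mathbb H_i)$.

A cochain in $C^*(\mathfrak n,\mathfrak g)$ mapping $\mathfrak g^{-a}\times\mathfrak g^{-b}$ to $\mathfrak g^c$ has *degree* $a+b+c$, and similarly for 1-cochains. Counting the contributions of the two ideals separately gives its *weight* $(\alpha,\beta)$.

We use the following standard facts [5, Chs. 3–4]. Identifying $\mathfrak n^*$ with $\mathfrak p^+$, the Kostant codifferential is
$$\partial^*(Z\wedge Z'\otimes A)=Z\otimes[Z',A]-Z'\otimes[Z,A]-[Z,Z']\otimes A.$$
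It is $P$-equivariant. There is a Hodge decomposition for $\square=\partial\partial^*+\partial^*\partial$. The spaces $H^1(\mathfrak n_i,\mathfrak g_i)$ and $H^1(\mathfrak n,\mathfrak g)$ vanish in positive degrees.

An *adapted frame* at $x\in V_p$ consists of complex isomorphisms $\mathfrak g_i^{-1}\to F_i$ and isomorphisms $\mathfrak g_i^{-2}\to L_i$ which carry the bracket of $\mathfrak n_i$ to the $L_i$-component of the Levi bracket of $F_i$. These frames form a principal $CU_p\times CU_q$-bundle. Let $\pi:\hat V_p\to V_p$ be its extension to $P$.

A Cartan connection $\omega$ on $\hat V_p$ is *adapted* if it induces these frames. Adapted connections exist: choose a complement to $\mathcal D$ and a principal connection. The curvature $\kappa$ of an adapted connection has degrees $\ge0$. Its part $\tau$ of degree zero is $\tau_1+\tau_2$ up to sign, and these tensors have weights $(-2,2)$ and $(2,-2)$. By Lemma 2.2, $\partial^*\tau=0$.

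For a 1-cochain $\phi$, put
$$(\tau\bullet\phi)(X,Y)=\phi(\tau(X,Y))-\tau(\phi X,Y)-\tau(X,\phi Y),$$
where arguments are taken modulo $\mathfrak p$.

**Lemma 3.1.** *In each degree $l\geq1$, the map $\phi\mapsto\partial^*(\partial\phi+\tau\bullet\phi)$ is an automorphism of $\operatorname{im}\partial^*\subset C^1(\mathfrak n,\mathfrak g)$.*

*Proof.* On this space the map is $\square+B$, where $B\phi=\partial^*(\tau\bullet\phi)$ and $\square$ is invertible. Let $C'$ consist of the cochains with no components $\mathfrak g_i^{-2}\to\mathfrak g_j$ for $i\neq j$. Among cochains with values in $\mathfrak g_j$, these components are those of $i$-th weight 2. So $\square$ preserves $C'$.

Write $\tau_1=\psi\otimes e$, with $e\in\mathfrak g_1^{-2}$ and $\psi\in\Lambda^2\mathfrak g_2^1$ trace-free. The first term of $\tau_1\bullet\phi$ is $\psi\otimes\phi(e)$. Its codifferential lies in $\mathfrak g_2^1\otimes\mathfrak g_2$ and depends only on the $\mathfrak g_2$-part of $\phi(e)$.

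The other terms occur only for $l=1$. They have the form $\sum_j Z_j\wedge Z_j'\otimes e$, where $Z_j\in\mathfrak g_j^2$ and $Z'_j\in\mathfrak g^1_2$ is determined by the component $\mathfrak g_j^{-2}\to\mathfrak g_2^{-1}$ of $\phi$. Their codifferential is $-Z_1'\otimes[Z_1,e]$, which again depends only on the $\mathfrak g_2$-part of $\phi(e)$.

The mirror statements hold for $\tau_2$. Thus $B$ vanishes on $C'$ and takes values in $C'$. Therefore $(\square^{-1}B)^2=0$. ∎

**Proposition 3.2.** *There is an adapted Cartan connection $\omega$ on $\hat V_p$ with $\partial^*\kappa=0$. It is unique up to a unique bundle automorphism which induces the identity on adapted frames.*

*Proof.* We follow the scheme of [5, §3.1]. Adapted connections differ by $\phi\circ\omega$, where $\phi$ is an equivariant function with values in the 1-cochains of positive degree. Suppose $\phi$ has degrees $\ge l$, with leading part $\phi_l$. By the structure equation, $\kappa$ is unchanged in degrees below $l$, and it changes by $\partial\phi_l+\tau\bullet\phi_l$ in degree $l$. Lemma 3.1 therefore allows us to remove $\partial^*\kappa$ one degree at a time.

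Now let two normalized connections first differ in degree $l$. Since $H^1$ vanishes in this degree, $\phi_l=\partial\chi+\phi'$ with $\chi\in\mathfrak g^l$ and $\phi'\in\operatorname{im}\partial^*$. A gauge transformation with leading term $\pm\chi$ removes $\partial\chi$ and preserves the normalization. Then $\phi'=0$ by Lemma 3.1, and we conclude by induction. The gauge transformation is unique because $\partial$ is injective on $\mathfrak p^+$. ∎

This proves Theorem 1.3. In particular, $\mathcal A$ acts on $\hat V_p$ and preserves $\omega$. Write $\omega=\omega_1+\omega_2$ and $\kappa=\kappa_1+\kappa_2$ according to the two ideals. The projections $T_i$ of $\omega^{-1}(\mathfrak g_i)$ give an invariant splitting $TV_p=T_1\oplus T_2$, with $T_i\cap\mathcal D=F_i$.

An *invariant of weight $(\alpha,\beta)$* is a smooth $\mathcal A$-invariant function $\varphi$ on $\hat V_p$ such that
$$\varphi(u\cdot(\delta_s,\delta_t))=s^\alpha t^\beta\varphi(u).$$
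The components of $\kappa$ are invariants with $\alpha+\beta\geq0$, and those of weight $(0,0)$ vanish. The components of $\sigma_1$ and $\sigma_2$ have weights $(0,1)$ and $(1,0)$. Differentiation along $\omega^{-1}(\mathfrak g_i^{-a})$ raises the $i$-th weight by $a$.

**Lemma 3.3.** *Suppose that $T_1$ is integrable and $\sigma_2=0$ on an open subset of $V_p$. Then $F_2$ induces a strictly pseudoconvex CR structure on the local leaf spaces.*

*If moreover $\sigma_1=0$ and the leaves are spherical, the open set is locally part of a sphere bundle. Along a leaf, the components of $\tau_1$ in a projectable frame of $F_2$ are then contact Hamiltonians of elements of $\mathfrak g_1$.*

*Proof.* The flows of sections of $F_1$ preserve $T_1+F_2$ and the complex structure on $(T_1+F_2)/T_1$. Since $F_1$ generates $T_1$, the first claim follows.

If $\sigma_1=0$, the flows of projectable sections of $F_2$ are CR maps between leaves. They extend to the spheres into which the leaves develop, and so define the connection along $F_2$. A trace-free combination of brackets of such sections is, up to another such section, an infinitesimal automorphism of the leaves. Its $L_1$-part is the corresponding component of $\tau_1$. ∎

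## 4. Sequences of automorphisms

### 4.1. Development of paths

Let $u\in\hat V_p$. Lift a path starting at $\pi(u)$ to a path $\hat c$ starting at $u$, and solve $c^{-1}\dot c=\omega(\dot{\hat c})$ with $c(0)=e$. The path $\gamma=c\cdot o$ in $S$ does not depend on the lift, and it determines the given path. It is called the *development at $u$*. Paths tangent to $T_i$, or *$T_i$-paths*, are those whose development moves only in $S_i$.

If $\gamma$ lies in $\mathbb H\subset G$, there is a unique lift with $c=\gamma$. We denote its endpoint by $u*\gamma$. For $z\in\mathbb H$, the symbol $u*z$ refers to the one-parameter segment from $o$ to $z$.

We use three consequences of the theory of ordinary differential equations.

- All short paths are developments of paths of comparable length, uniformly for $u$ in a compact set.
- Paths $C^1$-close to a development are developments of nearby paths.
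- The map $(w,z,g)\mapsto(u*w*z)g$, with $w\in\mathbb H_2$, $z\in\mathbb H_1$ and $g\in P$, is a chart around $u$.

Let $f(u)=vg$, with $f\in\mathcal A$ and $g=(g_1,g_2)\in P$. Then $f$ maps the path with development $\gamma$ at $u$ to the path with development $g\gamma$ at $v$. In particular, one exists if the other does. If $\gamma$ and $g\gamma$ lie in $\mathbb H$ and end at $z$ and $z'$, then
$$f(u*\gamma)=(v*g\gamma)\cdot z'^{-1}gz.\tag{4.1}$$
For $u$ and $v$ in a compact set, $a_i(f,\pi u)$ is comparable to the dilation factor of $g_i$ at $o$. This holds because $\ell_1$ is transversal to $L_2$ and $\ell_n$ to $L_1$.

### 4.2. The type of a sequence

We pass to subsequences without further mention.

**Definition 4.1.** A sequence $f_k\in\mathcal A$ has *type* $(\epsilon_1,\epsilon_2)$ *from $u$ to $v$* if there are $u_k\to u$ and $v_k\to v$ in some $\hat V_p$ with
$$f_k(u_k)=v_k\,(\delta_{s_k},\delta_{t_k}).$$
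Here $s_k\to0$, $s_k=1$ or $s_k\to\infty$ according as $\epsilon_1$ is $-$, $0$ or $+$, and likewise for $t_k$ and $\epsilon_2$. The sequence is *based* if all $u_k$ lie over $\pi(u)$.

The inverse sequence has the opposite type. For an invariant of weight $(\alpha,\beta)$ we have
$$\varphi(u)=\lim s_k^\alpha t_k^\beta\,\varphi(v_k).\tag{4.2}$$

Formula (4.1) has two consequences.

**(E)** If no sign is $+$, the sequence is equicontinuous near $\pi(u)$, and $a_1,a_2$ are uniformly comparable to $s_k,t_k$ there. The sequence can also be taken to be based: move $u_k$ into the fibre of $u$ along paths whose lengths tend to $0$.

**(C)** Suppose the sequence is based, so that $f_k(u)=v_k(\delta_{s_k},\delta_{t_k})c_k$ with $c_k\to e$. Let $\gamma$ be any path in $\mathbb H$ which moves only in factors of sign $-$. The length of $(\delta_{s_k},\delta_{t_k})c_k\gamma$ tends to $0$. Hence $u*\gamma$ exists, and the sequence is based and of the same type from $u*\gamma$ to $v$.

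An unbounded sequence in $G_i$ has a subsequence with two *poles*: it converges to the attracting pole, locally uniformly off the repelling pole. For a sequence in $P_i$, at least one pole is $o$.

**Lemma 4.2.** *Let $f_k(u_k)=v_k(g_{1,k},g_{2,k})$, with $u_k\to u$ and $v_k\to v$. Then $(f_k)$ has a type, whose signs can be chosen as follows.*

1. *If $g_{i,k}$ is bounded, then $\epsilon_i=0$.*
2. *If it is unbounded with attracting pole $o$, one can take $\epsilon_i=-$. The attracting pole is $o$ whenever $a_i(f_k,\pi u_k)$ is bounded above.*
3. *If it is unbounded with repelling pole $o$, one can take $\epsilon_i=+$. The repelling pole is $o$ whenever $a_i(f_k,\pi u_k)$ is bounded away from $0$.*

*In case (2), the frame $u$ is changed by an element of $P_i$. If both poles are $o$, it is first moved along an arbitrarily short $T_i$-path. In case (3), the same is done to $v$. In case (1), $v$ is changed by an element of $P_i$.*

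*Proof.* By (4.1) the factors can be treated separately. Write $g_k=g_{i,k}$. Case (1) is clear, and (3) is (2) for the inverses.

Suppose the repelling pole is not $o$. Then $g_k^{-1}(\infty)$ stays away from $o$, so bounded elements of $P_i^+$ move it to $\infty$. Hence $g_k=\delta_{s_k}c_k$, with $c_k$ bounded and $s_k\to0$. Likewise, if the attracting pole is not $o$, then $g_k=c_k\delta_{s_k}$ with $s_k\to\infty$. This proves everything unless both poles are $o$.

In that case, identify $S_i\setminus\{o\}$ with a Heisenberg group carrying the Korányi distance, and denote its origin by $0$. The $g_k$ are similarities, and $g_k(0)$ tends to infinity. Consider two opposite horizontal rays $\{\pm t\xi:t\ge t_0\}$. Since $d(s\xi,-t\xi)=s+t$ for $|\xi|=1$, one of them has distance at least $\frac12|g_k^{-1}(0)|$ from $g_k^{-1}(0)$. Its image is a horizontal ray at distance at least $\frac12|g_k(0)|$ from $0$.

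A horizontal ray at distance $\rho$ from $0$ has spherical length $O(1/\rho)$. We thus obtain an arbitrarily short path $\gamma$ from $o$ for which the length of $g_k\gamma$ tends to $0$. After applying (4.1), the repelling pole is no longer $o$. ∎

**Lemma 4.3.** *A sequence of type $(0,0)$ has a subsequence converging in $\mathcal A$.*

*Proof.* Isomorphisms between connected manifolds with absolute parallelism converge smoothly as soon as they converge at one point [13, Ch. I, §3]. So $f_k$ converges on a component of $V_p$.

Let $x$ be a point of this component which also lies in $V_j$. By Lemma 2.1, $\lim f_k(x)\in V_j$. The $a_i$ are bounded above and below near $x$, so Lemma 4.2 shows that the type in $\hat V_j$ is also $(0,0)$. Finitely many components of the sets $V_j$ cover the connected manifold $M$. Hence $f_k$ converges everywhere, and so does $f_k^{-1}$. ∎

### 4.3. Contracted leaves

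**Lemma 4.4.** *Let $(f_k)$ be based at $u$, with $\epsilon_1=-$. Assume either that $s_k/t_k\to0$, or that $s_k/t_k$ is bounded and $\tau_2(u)=0$. Let $\Lambda$ be the set of points joined to $\pi(u)$ by $T_1$-paths.*

*Then $\Lambda$ is an integral manifold of $T_1$, on which $m_1=p$. The map $\Phi(z)=\pi(u*z)$ is a CR diffeomorphism $\mathbb H_1\to\Lambda$, or it extends to a CR diffeomorphism $S_1\to\Lambda$. If $\epsilon_2\neq-$, the frames of $F_2$ given by $u*z$ are parallel for the Bott connection of $\Lambda$.*

We call $\Lambda$ a *leaf*. When it is a sphere, we call $\Phi(\infty)$ its *exceptional point*.

*Proof.* By (C) and (4.2), $\kappa(\mathfrak n_1,\mathfrak n_1)\subset\mathfrak p_2^+$ at $u*\gamma$, for every path $\gamma$ in $\mathbb H_1$.

Take a homotopy $\gamma_r$ in $\mathbb H_1$ with fixed endpoints, and let $\hat c_r$ be the lifts. Put $X=\gamma^{-1}\dot\gamma$, $Y=\gamma^{-1}\partial_r\gamma$ and $\zeta=\omega(\partial_r\hat c)-Y$. The structure equation gives
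$$\dot\zeta+[X,\zeta]=\kappa(X,Y+\zeta).$$
The solution is $\zeta=\int\kappa(X,Y)\in\mathfrak p_2^+$. So $u*\gamma$ depends, modulo $P_2^+$, only on the endpoint of $\gamma$. Hence $\Phi$ is a CR immersion tangent to $T_1$. It is injective, because $f_k\Phi(z)=\pi(v_k*\delta_{s_k}c_k(z))$ for large $k$, and $\delta_{s_k}c_k(z)$ is close to $o$.

If no $T_1$-path from $\pi(u)$ has a development reaching $\infty$, then $\Lambda=\Phi(\mathbb H_1)$. Otherwise, prolong such a path by short $T_1$-paths, and approximate the developments by paths avoiding $\infty$. This shows that $\Phi$ extends to a CR immersion of $S_1$. The extension is injective, since two integral manifolds of $T_1$ through a point coincide near it.

Finally, if $\epsilon_2\ne-$, then (4.2) gives $\kappa_2(\mathfrak n_1,\mathfrak g_2^{-1})\subset\mathfrak p_2$. This is the last claim. ∎

## 5. Sequences of type $(-,-)$

**Proposition 5.1.** *If there is a sequence of type $(-,-)$, then $M$ is a product of two spheres.*

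*Proof. Step 1: choice of $p$.* By (E), $f_k$ converges uniformly to a point $y$ on an open set $U$. Reversing the orientation if necessary, assume that $s_k/t_k$ has a finite limit. Shrink $U$ so that $m_1$ and $m_2$ are constant on it, and put $p=m_1|_U$.

By Lemma 2.1, $y\in V_p$. By Lemma 4.2, the sequence has type $(-,-)$ in $\hat V_p$ from a frame $u$ over some $x\in U$, with comparable $s_k$ and $t_k$. Moreover $\tau_2(u)=0$.

Replace $f_k$ by $f_kf_l^{-1}$ and $U$ by $f_l(U)$, with $l$ large. Then $U$ and $y$ lie in the same component of each $V_j$ containing $y$. Let $V$ be this component of $V_p$. For large $k$ we have $f_k(V)=V$.

*Step 2: a submersion to $S_2$.* By (C), $u*\gamma$ exists for all paths $\gamma$ in $\mathbb H$. Let $V^\circ$ be the set of the points $\pi(u*\gamma)$. Since $S\setminus\mathbb H$ has codimension at least 3, every development can be approximated by paths in $\mathbb H$. So $V^\circ$ is dense in $V$.

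Approximate a loop at $x$ in this way, and close it up near $x$. The resulting loop is mapped by $f_k$ into a small ball around $y$. Hence $V$ is simply connected.

By (4.2), at the frames $u*\gamma$ we have $\tau_2=0$, and all invariants with $\alpha\geq0$ and $\alpha+\beta>0$ vanish. By density,
$$\kappa_2=0,\qquad\kappa(\mathfrak n_1,\mathfrak n_1)=0,\qquad\sigma_1=\sigma_2=0$$
over $V$. So $\omega_2$ integrates to a CR submersion $d:V\to S_2$ with fibres tangent to $T_1$, and $d(V^\circ)=\mathbb H_2$. We have $d\circ f_k=\bar f_k\circ d$, where $\bar f_k\in G_2$ has attracting pole $d(y)$ and repelling pole $\infty$.

Each fibre over $\mathbb H_2$ is a single leaf as in Lemma 4.4. Indeed, we can approximate developments without moving the endpoint of their second component, so each component of the fibre meets $V^\circ$. Two points of $V^\circ$ in one fibre are mapped by $f_k$ to points near $y$ in one fibre, hence in one leaf.

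*Step 3: we may assume that $d(V)=S_2$.* Suppose $d(V)=\mathbb H_2$, and let $d(x')\neq d(y)$. Then $f_k^{-1}(x')$ has no accumulation point in $V_p$. So $x'$ is not split, and Lemma 2.1 gives
$$(a_2/a_1)(f_k^{-1},x')\to0.\tag{5.1}$$

If $\lim s_k/t_k>0$, Steps 1 and 2 also apply with the opposite orientation. The mirror image of (5.1) contradicts (5.1) at generic points near $y$. So $d$ is surjective for one of the two orientations.

If $s_k/t_k\to0$, then $y$ is split. The derivative of $\tau_1$ along $\mathfrak g_1^{-2}$ has weight $(0,2)$. Hence, on each leaf, $\tau_1$ has constant components along the *central lines*, that is, the cosets of the centre of $\mathbb H_1$. The generator of the centre vanishes at $\infty$, so exceptional points are split.

If the fibre through $y$ were $\mathbb H_1$, the compact set $\Sigma_p\cap V$ would contain a closed central line. So this fibre is a sphere, and then the nearby fibres are spheres too. Their exceptional points are split, which is a contradiction.

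*Step 4: the holonomy is trivial.* By Lemma 3.3, the completed fibres form a sphere bundle over $\mathbb H_2$. A foliation box around a point of $d^{-1}(\infty)$ extends it over $S_2$. Each $f_k$ acts on this bundle away from the fibres over $\infty$ and $\bar f_k^{-1}(\infty)$.

Let $h\in G_1$ be the holonomy of a horizontal loop $c$ in $\mathbb H_2$ based at $o$. The length of $\bar f_kc$ tends to $0$, so
$$\delta_{s_k}c_k\,h\,c_k^{-1}\delta_{s_k}^{-1}\to e .$$
Decompose the left side according to $\mathbb H_1\cdot P_1$ and conjugate back. The $P_1$-part still tends to $e$, so $h\in\mathbb H_1$. By approximation, the whole holonomy group lies in $\mathbb H_1$.

Suppose this group is non-trivial. Its unique fixed point gives a parallel section, whose complement carries parallel Heisenberg metrics. Each $f_k$ multiplies these metrics by a constant $r_k$. Let $\nu(c)$ be the norm of the holonomy of $c$ modulo the centre of $\mathbb H_1$; if all holonomy is central, use its Korányi norm instead. Then $\nu(\bar f_k^{\pm1}c)=r_k^{\pm1}\nu(c)$.

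Choose $c$ with $\nu(c)>0$. After moving it slightly by an element of $G_2$, it avoids $d(y)$, $\infty$ and all the points $\bar f_k^{\pm1}(\infty)$. The lengths of both $\bar f_kc$ and $\bar f_k^{-1}c$ then tend to $0$. This contradicts
$$\nu(\bar f_kc)\,\nu(\bar f_k^{-1}c)=\nu(c)^2 .$$

So the holonomy is trivial, and $V\subset\Sigma_p$. Thus $V$ is closed, $V=M$, and $M=S_1\times S_2$. ∎

## 6. Sequences of type $(-,0)$

In this section we assume that no sequence has type $(-,-)$, in any $\hat V_j$.

**Proposition 6.1.** *If there is a sequence of type $(-,0)$, then $M$ belongs to a) or b).*

### 6.1. A fibration with compact base

The form $\omega_2$ and the operation $*\gamma$, for $\gamma$ in $\mathbb H_2$, descend to $\bar V_p=\hat V_p/P_1$. Write $\bar u$ for the class of $u$. The distribution $\ker\omega_2$ on $\bar V_p$ lifts $T_1$. Let $[\xi]$ be the set of points joined to $\xi$ by paths tangent to it.

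Write $\xi\rightsquigarrow\eta$ if there are $h_k\in\mathcal A$ and $\xi_k\to\xi$ with
$$h_k(\xi_k)\to\eta\qquad\text{and}\qquad a_1(h_k,\pi\xi_k)\to0 .$$
This relation is closed. It is invariant under the diagonal action of $P_2$, and under $\mathcal A$ in each variable separately. It implies $\tau_2(\xi)=0$ and $\tau_1(\eta)=0$.

**Lemma 6.2.** *Let $\xi\rightsquigarrow\eta$.*

1. *There is a based sequence $h_k$ of type $(-,0)$ from $u$ to $v$, with $\bar u\in[\xi]$ and $\bar v=\eta$. For all non-exceptional $\xi'\in[\xi]$ we have $h_k(\xi')\to\eta$. For all $\xi'\in[\xi]$ we have $\xi'\rightsquigarrow\eta$.*
2. *For $\gamma$ in $\mathbb H_2$, we have $\xi*\gamma\rightsquigarrow\eta*\gamma$ whenever both sides exist.*
3. *We have $\eta\rightsquigarrow\eta$. If $[\xi]$ has an exceptional point $\xi'$, then also $\xi'\rightsquigarrow\xi'$.*
4. *Let $\xi_j$ and $\eta_j$ converge, and let $\xi_jg_j\rightsquigarrow\eta_j$ with $g_j\in P_2$ unbounded. Then the repelling pole of $g_j$ is not $o$.*

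*Proof.* Claim (1) follows from Lemma 4.2, (E), (C), Lemma 4.4 and closedness. Claim (2) follows from (4.1).

For (3), let $h_k$ and $\xi_k$ be as in the definition. We have $\xi_k\in[\xi*w_k]c_k$, with $w_k\to o$ and $c_k\to e$. By (1), (2) and invariance, $h_k(\xi_k)\rightsquigarrow(\eta*w_k)c_k$. Passing to the limit gives $\eta\rightsquigarrow\eta$.

Now take the sequence in (1) and a small $z\neq o$ in $\mathbb H_1$. The map $h_k^{-1}$ sends $\overline{v_k*z}$ towards the exceptional point, with $a_1\to0$. So the exceptional point lies in the range of $\rightsquigarrow$, and the first part of (3) applies to it.

If (4) failed, a diagonal argument and Lemma 4.2 would give a sequence of type $(-,-)$. ∎

Let $\mathcal F$ be the projection to $V_p$ of the range of $\rightsquigarrow$. By Lemma 6.2, it is a closed subset of $\Sigma_p$, hence compact. It contains every $T_2$-path starting in it. Under the hypothesis of Proposition 6.1 it is non-empty for some $p$, which we fix.

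The domain of $\rightsquigarrow$ is open, by (1) and (2). On it, (4.2) gives
$$\kappa(\mathfrak n_1,\mathfrak n_1)=0,\qquad\kappa_2(\mathfrak n_1,\cdot)=0,\qquad\sigma_2=0 .$$
So the sets $[\xi]$ foliate this domain, and $\omega_2$ is basic. Each $[\xi]$ projects bijectively onto a leaf, because leaves are simply connected. The union of the leaves meeting $\mathcal F$ is open. Let $\Omega$ be one of its components; then $\mathcal F\cap\Omega$ is compact.

**Lemma 6.3.** *The leaves are the fibres of a locally trivial fibration $\Omega\to N$ over a compact manifold. The distribution $T_2$ is a complete Ehresmann connection for it, and $\omega_2$ descends to a Cartan connection over $N$.*

*Proof.* Let $K$ be a compact subset of $\bar V_p$ lying over $\mathcal F$. We first claim:

$(*)$ For $\eta\in K$, the points of $[\eta]$ over $\mathcal F$ lie in a fixed compact set.

Indeed, such a point $\eta'$ satisfies both $\eta'\rightsquigarrow\eta$ and $\eta\rightsquigarrow\eta'$. If $(*)$ failed, Lemma 6.2(4) would produce an unbounded sequence in $P_2$ with no pole at $o$.

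It follows that $\xi*\gamma$ exists for all $\eta\in K$, all $\xi\in[\eta]$ and all $\gamma$ in $\mathbb H_2$ shorter than a fixed constant. For non-exceptional $\xi$ this holds because $h_k(\xi)\to\eta$. For exceptional $\xi$ it holds by $(*)$ and Lemma 6.2(3).

These paths stay in the domain of $\rightsquigarrow$, where $\omega_2$ is basic. So $\xi\mapsto\xi*\gamma$ maps $[\eta]$ to $[\eta*\gamma]$, and the reversed path gives its inverse.

For $w$ in a small ball $B\subset\mathbb H_2$, the leaves $\pi[\eta*w]$ are distinct, because $h_k$ converges to $\pi(\eta*w)$ at all but one of their points. Hence $(\xi,w)\mapsto\pi(\xi*w)$ is a local trivialization $[\eta]\times B\to\Omega$. The leaf space $N$ is compact, being the image of $\mathcal F\cap\Omega$.

It remains to see that $N$ is Hausdorff. Suppose that $\pi[\eta*w_j]=\pi[\eta'*w_j']$ with $w_j,w'_j\to o$. By $(*)$, the points of $[\eta*w_j]$ over $\pi(\eta'*w'_j)$ stay in a compact set. Transporting them back along $w_j$, we find points of $\pi[\eta]$ converging to $\pi(\eta')$. In the trivialization around $\pi[\eta']$, a leaf occupies at most one slice. So $\pi[\eta]=\pi[\eta']$. ∎

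### 6.2. Spherical fibres

Suppose the fibres are spheres. Then $\Omega=M$.

Fix a fibre and a vector $Y\in\mathcal D_N$ at its base point. The derivatives of $\sigma_1$ along $\mathfrak n_1$ have $\alpha>0$, so $\sigma_1(Y)$ has constant components in the frames $u*z$. It is thus a smooth field of antilinear endomorphisms on $S_1$, invariant under $\mathbb H_1$ and under the dilations.

Dilation invariance and continuity at $\infty$ force it to be constant in the Heisenberg frames centred at $\infty$ as well. So it is also invariant under $P_1^+$, and hence under $G_1$. Since $i\in U_p$ changes its sign, $\sigma_1=0$. By Lemma 3.3, $M$ is a sphere bundle.

Take $h_k$ realizing $\eta\rightsquigarrow\eta$. The induced automorphisms of the Cartan geometry on $N$ converge smoothly to the identity. In a local trivialization, $h_k$ acts on the fibre through $\pi(\eta)$ by an unbounded sequence $g_k\in G_1$. For every $h$ in the holonomy group, $g_khg_k^{-1}\to h$.

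The centralizer $Z$ of the holonomy is the centralizer of a finite tuple. The conjugacy class of this tuple is locally closed, since the action is algebraic. Hence $g_kZ\to Z$ in $G_1/Z$, and $Z$ is non-compact.

Being algebraic, $Z$ contains, up to conjugacy, the dilations or a one-parameter subgroup of $\mathbb H_1$. The holonomy therefore lies in $CU_p$ or in $\mathrm{Iso}_p$, and $M$ belongs to a).

### 6.3. Heisenberg fibres

Suppose now that the fibres are $\mathbb H_1$, so that $\Omega\neq M$. Let $\Lambda$ be a fibre, $y\in\Lambda\cap\mathcal F$, and $\eta$ a point over $y$. Take $h_k$ as in Lemma 6.2(1), for $\eta\rightsquigarrow\eta$. For large $k$ these maps preserve $\Omega$, and they converge to the identity on the Cartan bundle of $N$.

Let $x\in\Lambda\setminus\{y\}$ and $x_k=h_k^{-1}(x)$. The sequence $x_k$ has no accumulation point in $\Omega$. Such a point would lie in $\Lambda$, and (E) would give $x=h_k(x_k)\to y$.

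**Lemma 6.4.**

1. *If $x$ is split, then $h_k^{-1}$ is based and of type $(0,-)$ or $(+,-)$ from a frame over $x$. From the same frame, $h_k$ has type $(-,0)$.*
2. *If $x$ is not split, put $p'=n-m_2(x)$, and mark the objects of $V_{p'}$ with a prime. Then $\sigma_1'$, $\tau_1'$ and all first derivatives of $\tau_1'$ vanish at $x$.*

*Proof.* Suppose first that $x_k$ converges in $V_p$, as it does when $x$ is split. Let $h_k$ have type $(-,0)$ from the frame $u$ over $x$. Write $h_k^{-1}(u)=v_k(g_{1,k},g_{2,k})$ with $v_k$ convergent. Then $\bar v_kg_{2,k}\in[\eta_k]$, for some $\eta_k\to\eta$ over $\mathcal F$.

If $g_{2,k}$ were bounded, the proof of Lemma 6.3 would place balls of fixed radius around the $x_k$ inside $\Omega$. This is impossible. So $g_{2,k}$ is unbounded, and by Lemma 6.2(4) its repelling pole is not $o$. Since type $(-,-)$ does not occur, $g_{1,k}$ is bounded or its attracting pole is not $o$.

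Lemma 4.2 now gives a based sequence of type $(0,-)$ or $(+,-)$, and $u$ is changed only by an element of $P_2$. This proves (1). By (4.2), it also shows that $x$ is split whenever $x_k$ accumulates in $V_p$.

Now let $x$ be non-split. By Lemma 2.1, $(a_2/a_1)(h_k^{-1},x)\to0$, and $x_k$ converges in $V_{p'}$. If $a_2(h_k^{-1},x)$ were bounded away from $0$, then $h_k$ would have type $(-,0)$ in $\hat V_{p'}$, with target over $x$. Lemma 6.2(3), applied in $V_{p'}$, would make $x$ split. So $a_2\to0$.

Hence $h_k^{-1}$ has type $(0,-)$ or $(+,-)$ in $\hat V_{p'}$ from points arbitrarily near $x$. The invariants in (2) have weights with $\alpha\le0<\beta$. They vanish at these points, and therefore at $x$. ∎

**Lemma 6.5.** *The fibre $\Lambda$ contains a split point other than $y$.*

*Proof.* Suppose not. In the frames $u*z$, the tensor $\tau_1$ is a trace-free Hermitian endomorphism $H(z)$ of $F_2^{10}$. By (4.2), it is a polynomial of weighted degree at most 2 on $\mathbb H_1$. Let $\lambda\le0$ be its smallest eigenvalue. This is the slope of $\ell_n$, and its eigenspace $E$ at $x\neq y$ is the $(1,0)$-part of $F_2'$.

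By Lemma 6.4(2), $\ell_n$ agrees with the smooth line field $L_2'$ to second order at $x$. Hence $\lambda$ is differentiable on $\Lambda\setminus\{y\}$.

Consider an open subset of $\Lambda\setminus\{y\}$ on which $\lambda$ has constant multiplicity. Let $X$ be a left-invariant $(1,0)$-field on $\mathbb H_1$ and $Y$ a section of $E$. The componentwise derivative $\bar XY$ is $[\bar X,Y]$ modulo $T_1$. Since $F_1\subset F_1'$ and $\sigma_1'=0$, it is again a section of $E$.

Differentiating $HY=\lambda Y$ repeatedly therefore gives $(\bar X^jH)Y=(\bar X^j\lambda)Y$. So $\bar X^3\lambda=0$, and $X^3\lambda=0$ because $\lambda$ is real.

The field $R=[X,\bar X]$ is central. Suppose $X^a\varphi=\bar X^3\varphi=0$. Commuting the factors in $X^{a+2}\bar X^3\varphi=0$ leaves only a non-zero multiple of $X^{a-1}R^3\varphi$. Applying this three times gives $R^9\lambda=0$.

Thus $\lambda$ is locally polynomial on central lines. Since $H$ is affine on these lines, a polynomial eigenvalue is affine. The multiplicity is a semialgebraic function, so on a generic central line $\lambda$ is affine off a finite set. Being differentiable and non-positive, it is constant there.

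Hence the trace-free matrix $H$ is bounded on this line, and the constant matrix $RH$ vanishes. As $H(y)=0$, the whole central line through $y$ is split. This is a contradiction. ∎

*End of the proof of Proposition 6.1.* Let $x\neq y$ be a split point of $\Lambda$, and let $u$ be the frame of Lemma 6.4(1). Consider the components of $\kappa$ and all their derivatives along $\mathfrak n_1$. Those with $\alpha>0$ vanish at all $u*z$, so $\kappa(u*z)$ is a polynomial in $z$. Those with $\alpha\le0$ have $\beta>0$ and vanish at $u$. Hence the polynomial is zero, and $\Omega$ is flat.

By Lemma 6.3,
$$\Omega=\Gamma\backslash(\mathbb H_1\times\tilde N),\qquad\Gamma=\pi_1(N),$$
where $\Gamma$ acts on $\mathbb H_1$ by similarities $\rho_1(g)$. The closure of $\Omega$ lies in $\Sigma_p\subset V_p$, and $T_1$-paths do not leave $\Omega$. Since $\Omega\ne M$, *some $T_2$-path leaves $\Omega$*.

The set $\mathcal F\cap\Lambda$ is compact, non-empty and invariant under $\rho_1(\Gamma)$. If $\rho_1(\Gamma)$ consisted of isometries, its orbits would be bounded, and no $T_2$-path could leave $\Omega$. So it contains an expanding similarity. We may then take $\mathcal F\cap\Lambda=\{o\}$, and $\rho_1(\Gamma)\subset CU_p$.

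Let $z\neq o$. By Lemmas 6.4(1) and 4.4, the image of $\{z\}\times\tilde N$ lies in a $T_2$-leaf $\Lambda_z$, isomorphic to $\mathbb H_2$ or $S_2$ and disjoint from $\mathcal F$. The map $\tilde N\to\Lambda_z\subset S_2$ is the developing map of $N$. Let $O$ be its image and $\rho_2$ its holonomy. Then $\ker\rho_2$ is the stabilizer of $z$, and $O=\tilde N/\ker\rho_2$. So $\rho_2(\Gamma)$ acts freely, properly discontinuously and cocompactly on $O$.

Let $\rho_1(g)$ be expanding and $\tilde y\in\tilde N$. The points $(z,g^m\tilde y)\sim(\rho_1(g)^{-m}z,\tilde y)$ converge in $M$ to a point of $\mathcal F$. So they do not accumulate in $\Lambda_z$. Hence $\Lambda_z=\mathbb H_2$, and $\rho_2(g)^m\to\infty$ on $O$. In particular, $\rho_2(g)$ is a similarity of ratio at least 1. Such elements generate $\Gamma$, so all of $\rho_2(\Gamma)$ consists of similarities.

If they were all isometries, cocompactness would give $O=\mathbb H_2$, and again no $T_2$-path could leave $\Omega$. So $\rho_2(\Gamma)$ contains a contraction $h$, say with fixed point $o$. For any $h'\in\rho_2(\Gamma)$, the conjugates $h^mh'h^{-m}$ accumulate at a similarity fixing $o$. By discreteness, $h'$ fixes $o$.

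Thus $\rho_2(\Gamma)\subset CU_q$. Freeness and cocompactness give $O=\mathbb H_2\setminus\{o\}$. This set is simply connected, so $\rho_2$ is injective and every $z\ne o$ has trivial stabilizer. Therefore $\Gamma$ is a group as in b).

Finally, lift $\mathbb H_1\times(\mathbb H_2\setminus\{o\})\to\Omega$ to $\hat V_p$, so that $\omega$ pulls back to the Maurer–Cartan form of $\mathbb H$. Since $\Lambda_z=\mathbb H_2$ for $z\neq o$, the lift extends smoothly along $T_2$-paths to $\mathbb H\setminus\{o\}$. By continuity, $\omega$ has the same pull-back there.

We obtain a local CR diffeomorphism from the compact Hopf manifold $\Gamma\backslash(\mathbb H\setminus\{o\})$ to $M$. It is injective on a dense open set, so it is an isomorphism. ∎

## 7. The Anosov case

**Proposition 7.1.** *If $\mathcal A$ is non-compact and only the types $(0,0)$, $(-,+)$ and $(+,-)$ occur, then $M$ belongs to c).*

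### 7.1. A hyperbolic automorphism

**Lemma 7.2.** *There is $f\in\mathcal A$ with the following properties, and with their mirror images for $f^{-1}$.*

1. *Each $\Sigma_p$ is a hyperbolic set, with stable bundle $T_1$ and unstable bundle $T_2$.*
2. *If $m_1(x)=p$, then $f^k(x)$ approaches $\Sigma_p$, and a subsequence of $(f^k)$ is based and of type $(-,+)$ from a frame $u$ over $x$.*
3. *The leaf through $x$ is its stable manifold and is isomorphic to $\mathbb H_1$. The components of $\tau_1$ and $\sigma_1$ at $u*z$ are polynomials in $z$.*

*Proof.* Take a sequence $f_k$ with no convergent subsequence. Suppose that $a_1(f_k,x_k)=a_2(f_k,x_k)$ at some points $x_k$. Lemmas 2.1 and 4.2 then give a type without opposite signs. It must be $(0,0)$, contradicting Lemma 4.3. So some $f=f_k^{\pm1}$ satisfies $a_1<a_2$ everywhere. Compact subsets of $\{m_1=p\}$ then approach $\Sigma_p$ uniformly under $f^k$.

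On $\Sigma_p$ we have $a_1(f^k,\cdot)\to0$ and $a_2(f^k,\cdot)\to\infty$ uniformly, since otherwise Lemma 4.2 gives an excluded type. The action on $T_i$ is triangular with respect to $F_i\subset T_i$, and its diagonal blocks have norms comparable to $a_i$ and $a_i^2$. This proves (1).

Apply Lemma 4.2 to $f^k$ at $x$. Neither factor has both poles at $o$, since that would give type $(-,-)$ or $(+,+)$. This proves (2).

The leaves of Lemma 4.4 lie in $\{m_1=p\}$, and $T_1$ is uniformly contracted near $\Sigma_p$. So the leaves partition each stable manifold into open subsets, and they coincide with the stable manifolds. In particular, they are not spheres.

Finally, $s_k$ decays exponentially and $t_k$ grows at most exponentially. By (4.2), all derivatives of $\tau_1$ and $\sigma_1$ of high order along $\mathfrak n_1$ vanish at the frames $u*z$. ∎

All limit points of orbits of $f$ lie in the hyperbolic set $\bigcup\Sigma_p$. We use the theorem of Newhouse [16], see also [20, Chs. 8–9]: if the closure $\mathcal L$ of the set of limit points is hyperbolic, then periodic points are dense in $\mathcal L$, and every point of $M$ lies on the stable manifold of a point of $\mathcal L$ and on the unstable manifold of a point of $\mathcal L$.

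We also use the theorem of Forstnerič [10] and Cima–Suffridge [8]: a non-constant smooth CR map from a domain in $S^{2p+1}$ to $S^{2p'+1}$, with $p\geq1$, extends to a rational map which is holomorphic near the closed ball. By the Hopf lemma, the extension is a CR immersion of the whole sphere.

### 7.2. All points are split

**Lemma 7.3.** *$M=\Sigma_p$ for some $p$.*

*Proof.* Otherwise there is an open set $O$ on which $m_1=p$ and $m_2=n-p'$, with $p<p'$. Primes refer to $V_{p'}$.

*Step 1.* Let $O'$ be the interior of $\{m_2=n-p'\}$. There $T_2'$ is integrable and $\sigma_1'=0$, by Lemma 7.2 and (4.2). So the unstable foliation has a transverse CR structure, by Lemma 3.3.

Flows tangent to $T_2'$ preserve $\{m_2=n-p'\}$, so $O'$ is a union of unstable leaves. Each of them contains a point of $\Sigma_{p'}$, and the stable leaf of that point is a spherical transversal. Hence the transverse structure is locally that of $S^{2p'+1}$.

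*Step 2.* Let $\Lambda$ be the stable leaf of a periodic point, and let $x\in\Lambda\cap O$. We show that $\sigma_1(x)=0$.

Define $H$ and $\lambda$ as in Lemma 6.5. Let $C$ be the component containing $x$ of the interior, in $\Lambda$, of the semialgebraic set $\{m_2=n-p'\}$. On $C$ we have
$$F_2=F_0\oplus F_2',\qquad F_1'=F_1\oplus F_0,$$
where $F_0=F_1'\cap F_2$. Since $\sigma_1'=0$ on $C$, the tensor $\sigma_1$ vanishes on $F_2'$.

Let $I$ be the squared norm of $\sigma_1|_{F_0}$, where $F_0$ carries the metric $H-\lambda$. This function is real analytic on $C$.

Near $x$, projection along the unstable leaves is a CR immersion of $\Lambda$ into $S^{2p'+1}$. Its complex normal bundle is $F_0$, with metric $H-\lambda$. Its CR second fundamental form is given by the $F_1^{01}$-component of $[X,\bar Z]$, for $X\in F_1^{10}$ and $Z\in F_0^{10}$. So, up to a constant, $I$ is the squared norm of this form. By the theorem of Forstnerič and Cima–Suffridge, $I$ extends from $C$ to a real analytic function on all of $\Lambda$.

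A semialgebraic set has finitely many components, so some power $g$ of $f$ preserves $C$. It acts on $\Lambda$ as a similarity of ratio $s<1$. By naturality, $I=s^2\,I\circ g$ on $C$, and hence on $\Lambda$. Iterating towards the fixed point gives $I=0$. Thus $\sigma_1(x)=0$.

*Step 3.* The stable manifolds of the isolated points of $\mathcal L$ form a set of measure zero. A non-isolated point of $\mathcal L$ is a limit of distinct periodic points $y_j$. For large $j$, the stable manifold of $y_j$ meets the unstable manifold of $y_{j+1}$, at a split point different from $y_j$.

Consequently, the stable leaves of periodic points which contain at least two split points have dense union. By Step 2, $\sigma_1=0$ on $O$. Also $T_1$ is integrable and $\sigma_2=0$ on $O$.

Let $\Lambda$ be such a leaf meeting $O$. By Lemma 3.3, each real component of $H$ is the Hamiltonian of an element $\zeta\in\mathfrak g_1$ on an open part of $\Lambda$. Since $H$ is polynomial, this holds on all of $\Lambda$.

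At a split point, (4.2) applied to $f^{-k}$ shows that $H$ vanishes together with its horizontal derivatives of order at most 2. So $\zeta$ lies in the nilradical of the stabilizer of that point. The nilradicals at two distinct points intersect trivially. Hence $H=0$ on $\Lambda$, although $O$ contains no split point. ∎

### 7.3. The global structure

*Proof of Proposition 7.1.* By Lemmas 7.2 and 7.3, $f$ is Anosov and $\tau=0$.

Suppose $\kappa\ne0$. Its part of lowest degree is a tensor, and it is harmonic by the Bianchi identity [5, §3.1]. By the Künneth formula, a weight of $H^2(\mathfrak n,\mathfrak g_1)$ has $\beta=0$ or $\alpha\le0$, and symmetrically for $\mathfrak g_2$. So exactly one of $\alpha,\beta$ is positive. Then (4.2), applied to $f^k$ or $f^{-k}$, makes the component vanish. Therefore $\kappa=0$.

Let $D:\tilde M\to S_1\times S_2$ be the developing map. It sends each $T_i$-leaf bijectively onto a slice parallel to $S_i$ with one point removed.

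For a $T_2$-leaf, let $U$ be the union of the $T_1$-leaves meeting it. This set is open, and $D$ is injective on it. Its image has the form $\{(z,w):w\neq w_0,\ z\neq z_0(w)\}$. Two such images have connected intersection, which is dense in both.

So if two sets $U$ and $U'$ meet, the two inverses of $D$ agree on this intersection, and $U\cap U'$ is dense in both. By connectedness, each $U$ is dense in $\tilde M$. Hence $D$ is injective.

The closed set $Z=S\setminus D(\tilde M)$ meets every slice in one point or contains it. If it contains a slice, it is the union of one slice in each direction, and we may take $D(\tilde M)=\mathbb H$. Otherwise $Z$ is the graph of a homeomorphism, equivariant under $\Gamma=\pi_1(M)$.

The second case is excluded by an argument of Calabi–Markus type [4]. Identify $Z$ with the diagonal. The group $\Gamma$ is infinite and discrete, so it contains a sequence $g_k$ with attracting and repelling poles $z_+$ and $z_-$. For $z\ne z_\pm$, we have
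$$(z,g_k^{-1}z)\to(z,z_-)\qquad\text{and}\qquad g_k(z,g_k^{-1}z)\to(z_+,z).$$
Both limits lie in $D(\tilde M)$, which contradicts properness.

Thus $\tilde M=\mathbb H$, and both $\Gamma$ and the lifts of $f$ act by pairs of similarities. Suppose a component of some $g\in\Gamma$ had ratio different from 1. It would have a fixed point, so $g$ would preserve a leaf. This is impossible, since the leaves in $M$ are simply connected. So $\Gamma\subset\mathrm{Iso}_p\times\mathrm{Iso}_q$, and a lift of $f$ is the required normalizing pair. ∎

## 8. Conclusion

*Proof of Theorem 1.1.* Sufficiency is Proposition 2.3. For orientable $M$, necessity follows from Propositions 5.1, 6.1 and 7.1. Indeed, up to inversion and change of orientation, every type is $(0,0)$, $(-,-)$, $(-,0)$ or $(-,+)$.

It remains to show that a non-orientable $M$ has compact automorphism group. Suppose it does not. Let $M'$ be the orientation cover and $\iota$ its deck involution, which exchanges $\ell_1$ and $\ell_n$. Then $\operatorname{Aut}(M)$ is the centralizer of $\iota$ in $\mathcal A(M')$, and §§5–7 apply to $M'$.

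If $M'$ is a product of spheres, then $\iota(z,w)=(gw,g^{-1}z)$ for some $g$. This map has fixed points, which is impossible.

Suppose $M'$ is a sphere bundle as in §6.2. The centralizer of the holonomy keeps $a_2$ bounded, and it contains a sequence with $a_1\to0$ off a section. Its conjugate by $\iota$ has the mirror property. At a generic point, suitable products satisfy $a_1,a_2\to0$. Lemmas 2.1 and 4.2 then give type $(-,-)$, which was excluded in §6.

In cases b) and c), the involution $\iota$ lifts to a map $\tilde\iota$ exchanging the two factors. For a pair of similarities, let $\chi$ be the logarithm of the quotient of their ratios. Conjugation by $\tilde\iota$ changes the sign of $\chi$.

The homomorphism $\chi$ vanishes on $\pi_1(M')$. This is clear in c). In b), the pairs of logarithms of the ratios form a cyclic group, which is invariant under the exchange and is generated by a vector with positive entries.

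If $g$ is an orientation-preserving lift of an automorphism of $M$, then $[g,\tilde\iota]\in\pi_1(M')$, so $\chi(g)=0$. In b), the group $\ker\chi\subset CU_p\times CU_q$ is compact modulo $\pi_1(M')$. In c), $g$ preserves the volume and is therefore an isometry. In both cases $\operatorname{Aut}(M)$ is compact, a contradiction. ∎

*Proof of Corollary 1.2.* The group is non-compact, so $M$ is orientable. After composing with a fixed automorphism, we may assume that the sequence lies in $\mathcal A$. By Lemmas 2.1 and 4.2, it has a type from a point of the open set. A sign $0$ or $+$ would give, by (4.1), paths in the open set whose images have diameter bounded below. So the type is $(-,-)$, and Proposition 5.1 applies. ∎

**Remark 8.1.** New phenomena appear in codimension three. The unit tangent bundle of a compact complex hyperbolic surface is $\Gamma\backslash PU_{2,1}/U_1$. The commuting root vectors $E_{21},E_{23}\in\mathfrak{sl}_3(\mathbb C)$ span an integrable CR structure on it. After rescaling, its Levi forms are $|z_1|^2$, $|z_2|^2$ and $\operatorname{Re}z_1\bar z_2$. It is thus strictly pseudoconvex of codimension three, and it is preserved by the geodesic flow.
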